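# Sidon partitions and the optimal tensor exponent for bounded orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a uniformly bounded orthonormal martingale difference sequence that is not a finite union of Sidon systems. This strengthens a theorem of Pisier and answers questions of Bourgain–Lewko and Pisier. In the other direction, every finite bounded subgaussian orthonormal system has a Sidon subsystem of proportion $1-\eta$, with a nearly optimal constant. We also show that three is the optimal tensor exponent in the analogues of the theorems of Drury and Rider for orthonormal systems.

## 1. Introduction

Let $(\varphi_j)$ be bounded functions on a probability space. For an index set $A$, let $S_k(A)$ be the least constant such that
$$\sum_{j\in A}|a_j|\le S_k(A)\,\Big\|\sum_{j\in A}a_j\varphi_j(t_1)\cdots\varphi_j(t_k)\Big\|_\infty$$
for all finitely supported complex $(a_j)$. The system is *$\otimes^k$-Sidon* if this constant is finite. For $k=1$ we say *Sidon* and write $S=S_1$.

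The system is *$\beta$-subgaussian* if $\int\exp(|\sum a_j\varphi_j|^2/\beta^2)\le e$ whenever $\sum|a_j|^2\le1$. It is *randomly Sidon* with constant $R$ if
$$\sum|a_j|\le R\,\mathbb E\Big\|\sum g_ja_j\varphi_j\Big\|_\infty,$$
where the $g_j$ are independent standard real Gaussians. We write $[n]=\{1,\dots,n\}$.

### Previous results

To my knowledge, the best previous results for uniformly bounded orthonormal systems are these.

* Bourgain and Lewko [BL] found subgaussian systems with $S([n])\gtrsim\sqrt{\log n}$. Pisier [P2, Theorem 1] obtained the optimal order $\sqrt n$ with a martingale difference sequence. As he notes, his example is a union of two Sidon systems.
* A finite subgaussian system contains a Sidon subsystem of some fixed positive proportion [BL].
* Subgaussian systems are $\otimes^2$-Sidon. Randomly Sidon systems are $\otimes^4$-Sidon, and so are unions of two mutually orthogonal Sidon systems [P1, P2]. Such a union need not be Sidon [P2].

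These papers leave three questions open. We use the problem numbers of the arXiv version of [BL].

1. Is every bounded subgaussian orthonormal system a finite union of Sidon systems [BL, Problem 29]? Pisier [P2] asks this for martingale differences and predicts a counterexample.
2. Can the proportion of the Sidon subsystem be arbitrarily close to $1$ [BL, Problem 26]?
3. Can $\otimes^4$ be replaced by $\otimes^3$ or $\otimes^2$ ([BL, §10], [P2])?

### New results

We answer all three questions. The first theorem retains every conclusion of Pisier's Theorem 1 and adds (ii).

**Theorem 1.** For every $\varepsilon>0$ there is a real orthonormal martingale difference sequence $(\varphi_j)_{j\ge1}$ with $\|\varphi_j\|_\infty\le1+\varepsilon$ and
$$\mathbb E\, e^{\sum x_j\varphi_j}\le e^{(1+\varepsilon)^2\sum x_j^2/2}$$
for all finite real sequences $(x_j)$, such that:

(i) $S([n])\ge c_\varepsilon\sqrt n$ for all $n$;

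(ii) for all $n,k\ge2$ and every partition $[n]=A_1\cup\dots\cup A_k$,
$$\max_i S(A_i)\ge c_\varepsilon\frac{\sqrt{\log n}}{\sqrt k\,\log k}.$$

In particular, $(\varphi_j)$ is not a finite union of Sidon systems.

**Theorem 2.** Let $\varphi_1,\dots,\varphi_n$, $n\ge2$, be orthonormal, $\beta$-subgaussian and bounded by $M$. There is $C=C(\beta,M)$ such that:

(i) $[n]$ is the union of two sets with Sidon constants at most $C\log n$;

(ii) for $0<\eta\le1/2$ there is $A\subset[n]$ with $|A|\ge(1-\eta)n$ and $S(A)\le C\eta^{-1}\log(1/\eta)$.

For suitable absolute $\beta$ and $M$, no bound of order smaller than $\eta^{-1}$ is possible in (ii).

Thus, for a fixed number $k\ge2$ of classes, the worst-case Sidon constant has order between $\sqrt{\log n}$ and $\log n$. If the Sidon constants must stay bounded, repeated extraction gives a partition into $O(\log n)$ classes. Theorem 1 shows that at least $c\log n/(\log\log n)^2$ classes can be necessary.

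**Theorem 3.** (i) An orthonormal system that is bounded by $M$ and randomly Sidon with constant $R$ is $\otimes^3$-Sidon with constant at most $8M^3R^3$.

(ii) Let $\Lambda_1,\dots,\Lambda_r$ be Sidon systems with mutually orthogonal spans. Suppose their elements satisfy $0<b\le\|\varphi\|_2\le\|\varphi\|_\infty\le M$. Then their union is $\otimes^3$-Sidon, with a constant depending only on $r,b,M$ and their Sidon constants.

**Theorem 4.** Let $d$ be a sufficiently large power of $2$.

(i) There is a $\{\pm1\}$-valued orthonormal system of $2d$ functions that is a union of four systems of Sidon constant at most $2$, and has $S_2([2d])\ge\sqrt{d/(2\log 8d)}$.

(ii) There is a real orthonormal system of $2d$ functions bounded by $9$ that is a union of **two** systems of Sidon constant at most $2$, and has $S_2([2d])\ge c\log d/\log\log d$.

There is also an infinite real orthonormal system bounded by $9$ that is a union of two Sidon systems and is not $\otimes^2$-Sidon.

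Finite unions of Sidon systems are randomly Sidon, and so are uniformly bounded $\otimes^k$-Sidon systems [BL, P1]. Hence, for uniformly bounded orthonormal systems and every $k\ge3$, the hierarchy is
$$\text{Sidon}\ \Longrightarrow\ \otimes^2\text{-Sidon}\ \Longrightarrow\ \otimes^k\text{-Sidon}\ \Longleftrightarrow\ \text{randomly Sidon},$$
and neither one-way implication can be reversed.

## 2. Preliminaries

For a finite system, let $K\subset\mathbb C^n$ be the closed absolutely convex hull of the essential range of $(\varphi_1,\dots,\varphi_n)$. By multilinearity,
$$\Big\|\sum a_j\varphi_j^{\otimes k}\Big\|_\infty=\max_{x^1,\dots,x^k\in K}\Big|\sum a_jx_j^1\cdots x_j^k\Big|.\tag{1}$$
Separating real and imaginary parts gives
$$\max_{\sigma_j=\pm1}\Big|\sum a_j\sigma_j\Big|\ge\tfrac12\sum|a_j|.\tag{2}$$

We write $P_A$ for the projection onto the coordinates in $A$, and $\mathbb D$ for the closed unit disc. For $q\ge2$, let $\Gamma_q\subset[-1,1]$ be the $q$-point arithmetic progression from $-1$ to $1$. Its step is $s=2/(q-1)$.

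**Lemma 5.** Let $I$ be finite and let $E\subset[-1,1]^I$ be convex and nonempty. Call $A\subset I$ *good for $E$* if $P_AE$ contains a translate of $[0,s]^A$. If a random set $A$ contains each element of $I$ independently with probability $1-1/q$, then
$$\mathbb P(A\text{ is good})\ge q^{-|I|}\,|E\cap\Gamma_q^I|.$$
In particular, if $q=2$ and $E$ contains more than half of $\{\pm1\}^I$, then some set and its complement are both good.

*Proof.* Vershynin [V, Theorem 2.4], extending a lemma of Pajor, proves that every finite $X\subset\mathbb Z^I$ satisfies
$$|X|\le1+\sum_{\emptyset\ne A\subset I}\#\{z\in\mathbb Z^A: z+[0,1]^A\subset\operatorname{conv}P_AX\}.$$
Apply this to a rescaled copy of $E\cap\Gamma_q^I$. The empty set is good, only good sets contribute, and each contributes at most $(q-1)^{|A|}$. Dividing by $q^{|I|}$ gives the inequality. In the last assertion, more than half of all subsets are good. ∎

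## 3. Proof of Theorem 1

We run Pisier's stopping rule for $k$ sums at once, on the tree of all possible colouring histories. Such trees are a standard device in on-line colouring.

**A finite block.** Fix $k\ge2$ and $m\ge1$. Let $T=T(k,m)$ be the set of words over $[k]$, including the empty word, in which each letter occurs fewer than $m$ times. These words have length at most $k(m-1)$, so $|T|\le k^{km}$.

If $w$ is in $T$, or is a one-letter extension of a word in $T$, put
$$E_c(w)=\{v:\ vc\text{ is a prefix of }w\}\subset T\qquad(c\in[k]).$$
Here $w$ counts as a prefix of itself. Thus $|E_c(w)|$ is the number of occurrences of $c$ in $w$.

Let $(\epsilon_w)_{w\in T}$ be independent uniform signs. Put $p=1-(1+\varepsilon)^{-2}$ and $\lambda=\sqrt{2m\log(2k/p)}$. By induction on length, define
$$Z_c(w)=\sum_{v\in E_c(w)}f_v,\qquad f_w=\epsilon_w\,\mathbf 1\Big\{\max_{c\in[k]}|Z_c(w)|\le\lambda\Big\},$$
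the second formula being used for $w\in T$.

List $T$ by nondecreasing length. Each indicator depends only on earlier signs, so $(f_w)$ is a martingale difference sequence with values in $\{-1,0,1\}$. Each $Z_c(w)$ is a sum over a deterministic set of at most $m$ indices. Azuma's inequality therefore gives
$$\mathbb P(f_w=0)\le2k\,e^{-\lambda^2/2m}=p.$$
Hence $\|f_w\|_2\ge(1+\varepsilon)^{-1}$. The functions $\varphi_w=f_w/\|f_w\|_2$ are orthonormal and bounded by $1+\varepsilon$.

For $w\in T$ we have $Z_c(wc')=Z_c(w)+\mathbf 1_{\{c=c'\}}f_w$. The increment vanishes unless $|Z_c(w)|\le\lambda$. By induction, all the sums satisfy
$$\|Z_c(w)\|_\infty\le\lambda+1.\tag{3}$$

Now let $\chi:T\to[k]$ be any colouring. Start at the empty word and repeatedly pass from $v$ to $v\chi(v)$. Stop at the first word $w\notin T$. Some letter $c$ occurs exactly $m$ times in $w$, and all $m$ elements of $E_c(w)$ have colour $c$. Since
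$$Z_c(w)=\sum_{v\in E_c(w)}\|f_v\|_2\,\varphi_v,$$
inequality (3) yields
$$S(\chi^{-1}(c))\ge\frac{m}{(1+\varepsilon)(\lambda+1)}\ge c_\varepsilon\sqrt{\frac m{\log k}}.\tag{4}$$

**The infinite sequence.** In the even positions, place independent copies of all the blocks $T(k,m)$, in nondecreasing order of $k^{km}$. In the odd positions, place an independent copy of the sequence of [P2, Theorem 1]. That is a real orthonormal martingale difference sequence bounded by $1+\varepsilon$ and satisfying (i).

The combined sequence has the same properties, with a smaller constant in (i). The exponential estimate is Azuma's inequality.

To prove (ii), observe that for $X\ge1$ at most $\frac12(\log_2X)^2\le X$ pairs $(k,m)$ satisfy $k^{km}\le X$. The corresponding blocks have total size at most $X^2$. Given $n,k\ge2$, set
$$m=\Big\lfloor\frac{\log(n/3)}{2k\log k}\Big\rfloor.$$
If $m\ge1$, then $k^{2km}\le n/3\le\lfloor n/2\rfloor$, so $T(k,m)$ lies within the first $n$ positions. Also $m\ge\log n/(8k\log k)$, and (4) gives (ii).

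If $m<1$, then $\log n\le3k\log k$. In this case (ii) follows from the trivial bound $S(A)\ge(1+\varepsilon)^{-1}$ for nonempty $A$. ∎

## 4. Proof of Theorem 2

We use the following consequence of Talagrand's majorizing measure theorem [T], established in [P1, §1] and recalled in [P2].

> If $(\varphi_j)_{j\le n}$ is $\beta$-subgaussian and $\gamma_n$ is standard Gaussian measure, there is an operator $u:L_1(\gamma_n)\to L_1$ with $u(g_j)=\varphi_j$ and $\|u\|\le D$, where $D$ depends only on $\beta$.

The next lemma combines this with Méla's smoothing argument [Me], as used in [P1].

**Lemma 6.** Under the hypotheses of Theorem 2, let $Y$ be uniform on $\Gamma_q^n$ and let $0<\delta\le1/2$. There are $W\le C(\beta,M)\log(1/\delta)$ and a map $F:\Gamma_q^n\to WK$ such that $\mathbb E|F_j(Y)-Y_j|^2\le\delta^2$ for every $j$.

*Proof.* Apply the quoted result to $(\overline{\varphi_j})$ and put $\psi_j=u^*\varphi_j$, using bilinear duality. Then $\mathbb E\,g_i\psi_j=\delta_{ij}$. Moreover $\|\sum a_j\psi_j\|_\infty\le D\|\sum a_j\varphi_j\|_\infty$ for all $a$. By (1) and separation, $\psi=(\psi_j)$ belongs to $DK$ almost surely.

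Bernstein's inequality gives $|P'(0)|\le2N\max_{[-1/2,1/2]}|P|$ for polynomials $P$ of degree at most $N$, where $N\ge1$. By Hahn–Banach there is a real measure $\nu$ on $[-1/2,1/2]$, of total variation at most $2N$, with $\int P\,d\nu=P'(0)$ for these polynomials. For $l>N$ we have $|\int t^l\,d\nu|\le N2^{-N}$. Define
$$\Psi(x)=\int\mathbb E\,\psi\big(tx+\sqrt{1-t^2}\,g\big)\,d\nu(t)\ \in\ 2NDK.$$
This operation multiplies the Hermite component of degree $l$ by $\int t^l\,d\nu$. The degree-one component of $\psi_j$ is $g_j$, and $\|\psi_j\|_2\le DM$. Therefore
$$\|\Psi_j-g_j\|_2\le N2^{-N}DM.$$

We now couple $g$ with $Y$. Given $Y$, choose independent signs with means $Y_j$, and multiply them by the absolute values of independent standard Gaussians. The resulting vector $g$ is standard Gaussian, and $\mathbb E[g\mid Y]=\sqrt{2/\pi}\,Y$. Put
$$F(Y)=\sqrt{\pi/2}\;\mathbb E[\Psi(g)\mid Y].$$
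Then $F$ takes values in $3NDK$, and $\|F_j(Y)-Y_j\|_2\le2N2^{-N}DM$. This is at most $\delta$ for some $N\le C(\beta,M)\log(1/\delta)$. ∎

Put $\rho=s/8$. With $W$ and $F$ as in Lemma 6, define
$$B(Y)=\{j:|F_j(Y)-Y_j|>\rho\},\qquad E_I=[-1,1]^I\cap\big(WP_IK+\rho\mathbb D^I\big).$$
The set $E_I$ is convex, and
$$\mathbb E|B(Y)|\le n\delta^2/\rho^2,\qquad P_IY\in E_I\ \text{ if }I\cap B(Y)=\emptyset.\tag{5}$$

We claim that
$$A\text{ good for }E_I\quad\Longrightarrow\quad S(A)\le4qW.\tag{6}$$
Indeed, the absolutely convex set $WP_AK+\rho\mathbb D^A$ contains a translate of $[0,s]^A$. Taking half-differences, it contains $[-s/2,s/2]^A$. By (1) and (2),
$$\frac s4\sum_A|a_j|\le W\Big\|\sum_Aa_j\varphi_j\Big\|_\infty+\frac s8\sum_A|a_j|.$$
Thus $S(A)\le8W/s\le4qW$.

**Proof of (i).** Take $q=2$, so that $\rho=1/4$, and take $\delta=1/(8\sqrt n)$. By (5), $E_{[n]}$ contains at least three quarters of $\{\pm1\}^n$. Lemma 5 gives two complementary good sets. By (6), their Sidon constants are at most $C\log n$.

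**Proof of (ii).** If $\eta n<1$, orthonormality gives $S([n])\le\sqrt n\le\eta^{-1/2}$. Assume therefore that $\eta n\ge1$, and take
$$q=\lceil60/\eta\rceil,\qquad\theta=\eta^2/64,\qquad\delta=\rho\sqrt{\theta/2}.$$
By (5), $|B(Y)|\le\theta n$ with probability at least $1/2$. The number of subsets of $[n]$ of size at most $\theta n$ is at most
$$(e/\theta)^{\theta n}\le e^{2\sqrt\theta\,n}=e^{\eta n/4}.$$
So one such subset $B$ satisfies
$$\mathbb P(B(Y)=B)\ge\tfrac12e^{-\eta n/4}\ge2^{-\eta n}e^{-\eta n/4}.$$

Let $I=[n]\setminus B$. By (5), the random set $A\subset I$ of Lemma 5 is good for $E_I$ with at least this probability. On the other hand, Markov's inequality gives
$$\mathbb P\big(|I\setminus A|\ge\eta n/2\big)\le16^{-\eta n/2}(1+15/q)^n\le4^{-\eta n}e^{\eta n/4}.$$
This is strictly smaller, because $e^{1/2}<2$. Hence some good $A$ has
$$|A|\ge(1-\theta-\eta/2)n\ge(1-\eta)n.$$
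Since $\delta\ge c\eta^2$, (6) gives $S(A)\le C\eta^{-1}\log(1/\eta)$.

**The lower bound.** The proof of [P2, Theorem 1] gives martingale differences with $|f_j|\le1$, $\|f_j\|_2\ge1/2$ and $\|\sum_{j\le n}f_j\|_\infty\le C\sqrt n$. Suppose $n\ge\eta^{-2}$ and $|A|\ge(1-\eta)n$. Then
$$\Big\|\sum_Af_j\Big\|_\infty\le(C+1)\eta n,\qquad\sum_A\|f_j\|_2\ge n/4.$$
The normalized system therefore has $S(A)\ge c/\eta$. ∎

## 5. Proof of Theorem 3

As in [P1], we use Mehler's formula. Two tensor factors will be evaluated at correlated Gaussian vectors, and the third factor will determine their correlations. It suffices to treat finite systems.

**Lemma 7.** Suppose $\|\varphi_j\|_\infty\le M$ for $j\le n$, and $\sum|a_j|=1$. Let $F:\mathbb R^n\to K$ be odd and Borel, and put $v_{ij}=\mathbb E\,g_iF_j(g)$. Assume that
$$v_{ij}\int\varphi_j\overline{\varphi_i}=0\quad(i\ne j),\qquad\sum_j|a_j|\,|v_{jj}|^2\|\varphi_j\|_2^2\ge\kappa>0.$$
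Then $\|\sum a_j\varphi_j^{\otimes3}\|_\infty\ge\kappa^{3/2}/(8M^3)$.

*Proof.* For $\xi\in[-1,1]^n$, put $g_i^\xi=\xi_ig_i+\sqrt{1-\xi_i^2}\,g_i'$, where $g'$ is an independent copy of $g$. Expanding in the real orthonormal Hermite basis gives
$$\mathbb E\,F_j(g)F_j(g^\xi)=\sum_\alpha\widehat F_j(\alpha)^2\,\xi^\alpha.$$
Only odd total degrees occur, and $\sum_\alpha|\widehat F_j(\alpha)|^2\le M^2$. Consequently
$$\Big|\mathbb E\,F_j(g)F_j(g^\xi)-\sum_iv_{ij}^2\,\xi_i\Big|\le M^2\|\xi\|_\infty^3.\tag{7}$$

Choose unimodular $\sigma_j$ with $\sigma_ja_jv_{jj}^2=|a_j||v_{jj}|^2$. Put $\delta=\sqrt\kappa/(2M^2)$. Since $\kappa\le M^4$, we have $\delta\le1/2$. For $t$ in the underlying probability space and $z$ on the unit circle, set
$$\xi_i(t,z)=\frac\delta M\operatorname{Re}\big(z\sigma_i\overline{\varphi_i(t)}\big).$$
Then $\|\xi\|_\infty\le\delta$. With $dz$ denoting normalized Haar measure,
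$$\iint\bar z\,\varphi_j(t)\,\xi_i(t,z)\,dz\,dt=\frac{\delta\sigma_i}{2M}\int\varphi_j\overline{\varphi_i}.\tag{8}$$
By (1), followed by (7), (8) and the hypotheses,
$$\begin{aligned}
\Big\|\sum a_j\varphi_j^{\otimes3}\Big\|_\infty
&\ge\Big|\iint\bar z\sum_ja_j\varphi_j(t)\,\mathbb E\big[F_j(g)F_j(g^{\xi(t,z)})\big]\,dz\,dt\Big|\\
&\ge\frac{\delta\kappa}{2M}-\delta^3M^3=\frac{\kappa^{3/2}}{8M^3}.\qquad∎
\end{aligned}$$

**Proof of (i).** Fix $a$ with $\sum|a_j|=1$. Among the maximizers of $x\mapsto\operatorname{Re}\sum g_ja_jx_j$ on $K$, let $F(g)$ be the one of least Euclidean norm. This map is odd. It is Borel, being the pointwise limit as $\tau\downarrow0$ of the maximizers of $\operatorname{Re}\sum g_ja_jx_j-\tau\|x\|_2^2$, which are continuous in $g$. We have
$$\sum|a_j||v_{jj}|\ge\operatorname{Re}\sum a_jv_{jj}=\mathbb E\Big\|\sum g_ja_j\varphi_j\Big\|_\infty\ge\frac1R.$$
By Cauchy–Schwarz and orthonormality, Lemma 7 applies with $\kappa=R^{-2}$.

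**Proof of (ii).** Let $C$ bound the Sidon constants, and fix $a$ with $\sum|a_j|=1$. The index set $A$ of one of the systems satisfies $\sum_A|a_j|\ge1/r$.

By (1) and separation, $P_AK\supset C^{-1}\mathbb D^A$. For each $\sigma\in\{\pm1\}^A$, choose $x(\sigma)\in K$ with $P_Ax(\sigma)=\sigma/C$, in such a way that $x(-\sigma)=-x(\sigma)$. Put $F(g)=x((\operatorname{sign}g_i)_{i\in A})$, with $F=0$ on the null set where some $g_i$ vanishes.

If $i\notin A$, then $v_{ij}=0$. If $i,j\in A$, then $v_{ij}=\delta_{ij}\sqrt{2/\pi}/C$. If $i\in A$ and $j\notin A$, then $\varphi_i\perp\varphi_j$. So Lemma 7 applies with $\kappa=b^2/(2rC^2)$. ∎

## 6. Proof of Theorem 4

Give $\mathbb R^d$ the normalized inner product $\langle x,y\rangle=d^{-1}\sum x_iy_i$, with norm $|x|$. Write $x\circ y$ for the coordinatewise product. Let $H\subset\{\pm1\}^d$ be the set of rows of the Walsh matrix. It is a group under $\circ$, and the average of $hh^{\mathsf T}$ over $H$ is the identity.

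On $\mathbb R^{2d}$ define
$$\mathcal B\big((x,y),(x',y')\big)=\langle x,x'\rangle-\langle y,y'\rangle.$$
Suppose $\mu$ is a finitely supported probability measure on $\mathbb R^{2d}$ with $\int vv^{\mathsf T}d\mu=\kappa^2I$. The coordinate functions divided by $\kappa$ are then orthonormal. Taking coefficients $+1$ on the first half and $-1$ on the second gives
$$S_2([2d])\ge\frac{2\kappa^2}{\max_{v,v'\in\operatorname{supp}\mu}|\mathcal B(v,v')|}.\tag{9}$$

### 6.1. Four Sidon systems

Put $\tau=\sqrt{2\log(8d)/d}$ and
$$G=\{\sigma\in\{\pm1\}^d:\ |\langle\sigma,h\rangle|\le\tau\text{ for all }h\in H\}.$$
By Hoeffding's inequality, $|G|\ge\frac34\,2^d$. The set $G$ is invariant under multiplication by $H$, so its uniform measure has second moment matrix $I$.

Let $\mu$ be the average of the uniform measures on $\{(\sigma,\sigma):\sigma\in G\}$ and $\{(h,-h):h\in H\}$. Its second moment matrix is $I$, since the off-diagonal blocks cancel. The form $\mathcal B$ vanishes on pairs from the same set. On mixed pairs it equals $2\langle\sigma,h\rangle$. Thus (9) gives $S_2([2d])\ge1/\tau$.

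By Lemma 5 with $q=2$, there is $A\subset[d]$ such that $\operatorname{conv}G$ projects onto both $[-1,1]^A$ and $[-1,1]^{[d]\setminus A}$. By (2), each half of the system splits into two systems of Sidon constant at most $2$. This proves (i).

### 6.2. Two Sidon systems

Now every sign vector must occur in each half. We interpolate between $(x,x)$ and $(x,-x)$ by decomposing $x$ into layers and rotating successive layers by slowly increasing angles. Slow rotation is familiar from work on almost isometries [Ma, K]. The layers come from the regularity argument of Trevisan, Tulsiani and Vadhan [TTV], which keeps all coordinates bounded.

Let $Q=[-1,1]^d$, and define
$$J(x_1,x_2,\dots,x_{d-1},x_d)=(-x_2,x_1,\dots,-x_d,x_{d-1}),\qquad R_\theta=(\cos\theta)I+(\sin\theta)J.$$
The $R_\theta$ form a group of isometries, with $\|R_\theta-R_{\theta'}\|\le|\theta-\theta'|$. For $x\in Q$,
$$\|R_\theta x\|_\infty\le\sqrt2,\qquad\|(R_\theta-R_{\theta'})x\|_\infty\le\sqrt2\,|\theta-\theta'|.\tag{10}$$
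Put
$$L=\Big\lfloor\frac{\log d}{14\log\log d}\Big\rfloor,\qquad\tau=L^{-3}.$$
For large $d$ we have $L\ge3$ and $L^{7L}\le\sqrt d$.

**Lemma 8.** Let $\mathcal C\subset Q$ be finite and $J$-invariant, with $0\in\mathcal C$. There is a $J$-invariant set $\mathcal C'$ with $\mathcal C\subset\mathcal C'\subset Q$ and $|\mathcal C'|+2\le(|\mathcal C|+2)^{L^7}$ that has the following property. For each $x\in Q$, some $f\in\mathcal C'$ satisfies
$$|\langle x-f,y\rangle|\le\tau\qquad\text{for all }y\in\mathcal C\cup\{f\}.$$

*Proof.* Note that $\mathcal C=-\mathcal C$, since $J^2=-I$. Let $\Pi$ be the nearest-point projection onto $Q$. It commutes with $J$. A *move* replaces $f$ by $\Pi(f+\tau y)$ for some $y\in\mathcal C\cup\{f,-f\}$.

Let $\mathcal C'$ consist of $\mathcal C$ and all points reachable from $0$ in at most $L^6$ moves. This set is $J$-invariant. Since the move with $y=0$ is allowed, at most $(|\mathcal C|+2)^{L^6}$ points are reachable. This gives the cardinality bound.

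Given $x$, start at $f=0$. While the conclusion fails, make a move with $\langle x-f,y\rangle>\tau$. Then
$$|x-\Pi(f+\tau y)|^2\le|x-f-\tau y|^2<|x-f|^2-\tau^2.$$
Since $|x|\le1$, the process stops within $\tau^{-2}=L^6$ moves. ∎

Set $\mathcal C_{-1}=\{0\}$, $\mathcal C_0=\{0\}\cup\pm H\cup\pm JH$, and $\mathcal C_l=\mathcal C_{l-1}'$ for $1\le l\le L$. Then $|\mathcal C_L|\le(7d)^{\sqrt d}$.

For large $d$ there is $b\in\{\pm1\}^d$ with
$$|\langle b\circ h,y\rangle|\le\tau\qquad(h\in H,\ y\in\mathcal C_L).\tag{11}$$
Indeed, by Hoeffding's inequality, a random $b$ fails with probability at most $2d(7d)^{\sqrt d}e^{-d/(2L^6)}<1$.

**Chains.** A *chain* is a sequence $f=(f_0,\dots,f_L)$ in $Q$ such that $f_l\in\mathcal C_l$ for $l<L$, and
$$|\langle f_L-f_l,y\rangle|\le\tau\qquad\big(0\le l\le L,\ \ y\in\mathcal C_{l-1}\cup\{f_l\}\big).\tag{12}$$
We need three kinds of chain.

* Every $x\in Q$ is the last term of a chain: take $f_0=0$ and apply Lemma 8 for $0<l<L$.
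* For $h\in H$, the constant sequence $(h,\dots,h)$ is a chain.
* For $h\in H$, the sequence $(0,\dots,0,b\circ h)$ is a chain, by (11).

Put $f_{-1}=0$ and $\Delta_l=f_l-f_{l-1}$. By (12), $|\langle f_L-f_l,\Delta_l\rangle|\le2\tau$. Hence
$$|\Delta_l|^2\le|f_L-f_{l-1}|^2-|f_L-f_l|^2+4\tau.$$
Summing gives
$$\sum_{l=0}^L|\Delta_l|^2\le1+4\tau(L+1)\le2.\tag{13}$$

Let $f'$ be another chain, with differences $\Delta'_m$. Suppose $m\ge l+2$. Since $\Delta_m'=(f'_L-f'_{m-1})-(f'_L-f'_m)$, condition (12) gives $|\langle y,\Delta'_m\rangle|\le2\tau$ for all $y\in\mathcal C_{m-2}$. That set contains $f_l$, $f_{l-1}$, $Jf_l$ and $Jf_{l-1}$. The case $l\ge m+2$ is symmetric. Thus, for every $\theta$,
$$|\langle R_\theta\Delta_l,\Delta'_m\rangle|\le4\sqrt2\,\tau\le6\tau\qquad(|l-m|\ge2).\tag{14}$$

**Rotating the layers.** Define
$$U_\theta f=\sum_{l=0}^LR_{\theta l/L}\Delta_l=R_\theta f_L+\sum_{l=0}^{L-1}\big(R_{\theta l/L}-R_{\theta(l+1)/L}\big)f_l.$$
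Then $U_0f=f_L$. By (10), $\|U_\theta f\|_\infty\le\sqrt2(1+\pi)<6$ for $|\theta|\le\pi$. Let
$$V=\big\{(U_\alpha f,\,U_{\alpha+\pi}f):\ f\text{ a chain},\ \alpha\in\{-\pi,0\}\big\}\subset[-6,6]^{2d}.$$
By the first kind of chain, each sign vector is the first half of some point of $V$, and the second half of some point of $V$. The other two kinds, with $\alpha=0$, show that $V$ contains $(h,h)$ and $(b\circ h,-b\circ h)$ for all $h\in H$.

Let $v,v'\in V$ come from $(f,\alpha)$ and $(f',\alpha')$. Writing $\theta_{lm}=(\alpha l-\alpha'm)/L$, we have
$$\mathcal B(v,v')=\sum_{l,m=0}^L\big\langle\big(R_{\theta_{lm}}-R_{\theta_{lm}+\pi(l-m)/L}\big)\Delta_l,\ \Delta'_m\big\rangle.$$
The terms with $l=m$ vanish. By (13) and Cauchy–Schwarz, the terms with $|l-m|=1$ contribute at most $4\pi/L$ in absolute value. There are fewer than $L^2$ other terms, each at most $12\tau$ by (14). Therefore
$$|\mathcal B(v,v')|\le25/L\qquad(v,v'\in V).\tag{15}$$

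**The measure.** Let $\mu_0$ be uniform on the $2d$ points $(h,h)$ and $(b\circ h,-b\circ h)$, $h\in H$. Its second moment matrix is $I$.

Let $\mu_1$ be uniform on a finite subset of $V$ in which every sign vector occurs as a first half and as a second half. Let $\Sigma$ be its second moment matrix and $\lambda$ the largest eigenvalue of $\Sigma$. By the spectral theorem, we can write
$$\lambda I-\Sigma=\frac1{2d}\sum_{i=1}^{2d}w_iw_i^{\mathsf T}.$$
For $t>0$, let $\mu_2$ be the law of $\sqrt t\,w_i$ with $i$ uniform in $[2d]$, and put
$$\mu=\frac{\mu_0+t\mu_1+\mu_2}{2+t}.$$
Its second moment matrix is exactly $\kappa^2I$, where $\kappa^2=(1+t\lambda)/(2+t)$.

Choose $t$ so small that $2/3\le\kappa\le1$ and $\|\sqrt t\,w_i\|_\infty\le1/L$ for all $i$. A pair of support points involving some $\sqrt t\,w_i$ has $|\mathcal B|\le12/L$. So (15) holds on all of $\operatorname{supp}\mu$. Finally, replace $\mu$ by the average of $\mu$ and its image under $v\mapsto-v$. This preserves the properties above and makes the coordinates centred.

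The coordinates divided by $\kappa$ are orthonormal and bounded by $9$. Each half takes every value $\sigma/\kappa$, $\sigma\in\{\pm1\}^d$, with positive probability. By (2), each half has Sidon constant at most $2$. By (9) and (15),
$$S_2([2d])\ge\frac{8L}{225}.$$
This proves (ii).

**The infinite system.** Take independent copies of these systems for all large powers $d$ of $2$. They are centred, so their union is orthonormal. Let $\Lambda_1$ consist of all the first halves and $\Lambda_2$ of all the second halves.

Any finite subfamily of $\Lambda_i$ takes each sign pattern with positive probability, with fixed absolute values that are at least $1$. By (2), both $\Lambda_i$ have Sidon constant at most $2$. The $\otimes^2$-Sidon constants of the blocks tend to infinity, so $\Lambda_1\cup\Lambda_2$ is not $\otimes^2$-Sidon. ∎
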